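# Periods and complex conjugation for rigid Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simply connected projective rigid Calabi–Yau threefold $X$ whose intermediate Jacobian has non-real $j$-invariant. This disproves the $\theta$-angle conjecture of Cecotti and Vafa. More precisely, we show that the period lattice of $X$ is similar to $\mathbb Z+\mathbb Z\tau$ with $|\tau|=\sqrt3$ and $0<\operatorname{Re}\tau<1/2$. As a consequence, $X$ is neither birational nor deformation equivalent to its complex conjugate.

## 1. Introduction

### 1.1. Questions

This paper deals with the action of complex conjugation on rigid Calabi–Yau threefolds. Such a threefold $X$ has $b_3=2$, so the periods of its holomorphic $3$-form make up a lattice in $\mathbb C$, similar to some $\mathbb Z+\mathbb Z\tau$. We consider two questions (the definitions are given in 1.3–1.4):

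- *reality:* is $X$ always birational to its complex conjugate $\bar X$?
- *reality of periods:* is the number $j(\tau)$ always real?

An affirmative answer to the first question would imply one to the second. The latter was conjectured by S. Cecotti and C. Vafa [CV, (6)] for all rigid Calabi–Yau threefolds. In type IIB string theory compactified on $X$, the number $\tau$ is the coupling of the graviphoton. The condition $j(\tau)\in\mathbb R$ says that, in a suitable duality frame, the angle $\theta=2\pi\operatorname{Re}\tau$ is $0$ or $\pi$, so that time reversal is preserved. We answer both questions in the negative (see 1.5).

### 1.2. Related results

The evidence given in [CV] was that the rigid threefolds known to the authors, more than fifty in number, are all defined over subfields of $\mathbb R$. Intermediate Jacobians of rigid quotients of abelian threefolds were found by A. Molnar [Mo]. Periods were computed numerically by S. Cynk and D. van Straten [CS] for eleven rigid double octics, and by A. Đonlagić [Do] for fibre products of elliptic surfaces whose singular fibres lie over real points. Cynk, M. Schütt, and van Straten [CSS] studied a rigid double octic over $\mathbb Q(\sqrt{-3})$; its Galois representation comes, up to twist, from a classical modular form. Time reversal for non-rigid threefolds is discussed in [BEKK]. Rigid surfaces of general type that are not isomorphic to their conjugates were constructed by V. Kharlamov and Vik. Kulikov [KK].

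Our construction starts from the fibre products of rational elliptic surfaces introduced by C. Schoen [Sch]. The idea of obtaining rigid examples by matching the singular fibres in a twisted order is found in Schütt [St]. Crepant resolutions in the presence of non-reduced fibres are treated by A. Logan and J. Weinstein [LW] and by D. Burek and Cynk [BC]. That a cyclic quotient of a node can have a projective crepant resolution even if the node itself has none was observed by R. Davies [Da]. We build $3$-cycles over paths in the base, as in [Do]. The special cases of these techniques that we need are proved below.

### 1.3. Terminology convention

A *Calabi–Yau threefold* is a smooth simply connected complex projective threefold with trivial canonical bundle. It is *rigid* if $h^{2,1}=0$. The *conjugate* $\bar X$ of a complex manifold $X$ is obtained by changing the sign of the complex structure. *Deformation equivalence* is generated by smooth proper families of Kähler manifolds over connected bases. Homology groups have integral coefficients.

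### 1.4. Period lattices

Let $X$ be a smooth projective threefold with $H^{3,0}(X)=\mathbb C\,\Omega\ne0$. Put
$$P(X)=\Bigl\{\int_C\Omega\Bigm| C\in H_3(X)\Bigr\}\subset\mathbb C .$$
This group is well defined up to *similarity*, i.e., multiplication by an element of $\mathbb C^*$. It is a birational invariant, because a birational morphism has degree one and hence is surjective on $H_3$. Clearly, $P(\bar X)=\overline{P(X)}$.

If $X$ is a rigid Calabi–Yau threefold, then $P(X)$ is a lattice and $\mathbb C/P(X)$ is the intermediate Jacobian of $X$. We denote its $j$-invariant by $j(X)$. Thus $j(\bar X)=\overline{j(X)}$.

### 1.5. The principal results

**1.5.1. Period Theorem.** *There is a rigid Calabi–Yau threefold $X$ with $h^{1,1}(X)=24$ whose period lattice is similar to $\mathbb Z+\mathbb Z\tau$, where*
$$\operatorname{Im}\tau>0,\qquad|\tau|=\sqrt3,\qquad 0<\operatorname{Re}\tau<\tfrac12 .$$
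*In particular, $j(X)\notin\mathbb R$, and the Cecotti–Vafa conjecture is false.*

**1.5.2. Corollary.** *The threefold $X$ is neither birational nor deformation equivalent to $\bar X$. No variety birational or deformation equivalent to $X$ can be defined over $\mathbb R$.*

*Remark.* The threefold has a birational model over $\mathbb Q(\sqrt{-3})$. Since $\bar\tau=3/\tau$, the intermediate Jacobians of $X$ and $\bar X$ are related by an isogeny of degree $3$. Hence the two threefolds have isomorphic rational Hodge structures on $H^3$, and it is the integral structure that separates them.

*Remark.* An exact formula for $\tau$ is given in 4.1.1. Its numerical evaluation, which is not used in the proofs, gives $\tau\approx0.47+1.67\,i$.

### 1.6. Idea of the proof

We take two rational elliptic surfaces whose singular fibres lie over $0$ and the three cube roots of unity, with fibres of different types over the two non-real roots. Their fibre product has a projective crepant resolution away from one node. A translation of order $3$ fixes this node, and the quotient has a projective crepant resolution $X$.

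We then exhibit two $3$-cycles with intersection index $\pm1$. They avoid the singular fibres, so we obtain a basis of $H_3(X)/\mathrm{Tors}$ without computing the homology of the exceptional divisors. The periods are expressed in terms of one integral over the segment $[0,1]$ and its complex conjugate. This forces $|\tau|=\sqrt3$ and reduces the theorem to an inequality between two positive integrals, which follows from Chebyshev's inequality.

### 1.7. Contents of the paper

Section 2 describes the two surfaces, their monodromy, and their periods. In Section 3 we construct $X$ and compute its Hodge numbers. In Section 4 we find the period lattice. The final estimate and the proofs of 1.5.1 and 1.5.2 are in Section 5.

### 1.8. Common notation

We put $\omega=e^{2\pi i/3}$ and $\varepsilon=e^{-\pi i/6}$, so that $\varepsilon+\varepsilon^{-1}=\sqrt3$ and $\varepsilon^3=-i$. The affine coordinate on the base $\mathbb P^1$ is $k$, and $U=\mathbb P^1\smallsetminus\{0,1,\omega,\omega^2\}$. We write $F(\lambda)$ for the principal branch of ${}_2F_1(\frac13,\frac23;1;\lambda)$, and $\chi$ for the topological Euler characteristic.

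## 2. Two elliptic surfaces

### 2.1. The pencils

Given polynomials $a(k)$ and $b(k)$ of degrees $1$ and $3$, consider the curve
$$y^2+3axy+by=x^3,\qquad \eta=\frac{dx}{2y+3ax+b}.$$
It has discriminant $27b^3(a^3-b)$ and $c_4=9a(9a^3-8b)$, and $(0,0)$ is a point of order $3$. Let $Y$ and $Y'$ be the smooth relatively minimal elliptic surfaces defined by
$$a=1+2\omega k,\quad b=(1-\omega k)^3\qquad\text{and}\qquad a'=1-k,\quad b'=\omega^2(1-k)^2(k-\omega^2).$$
Objects related to $Y'$ are primed. One has
$$a^3-b=9k(k-1)(k-\omega),\qquad a'^3-b'=\omega(1-k)^2(k-\omega).$$
Hence both surfaces are rational, their fibres over $U$ are smooth, and the other fibres are as follows.

| $k$ | $0$ | $1$ | $\omega$ | $\omega^2$ |
|---|---|---|---|---|
| $Y$ | $I_1$ | $I_1$ | $I_1$ | $I_9$ |
| $Y'$ | smooth | $IV^*$ | $I_1$ | $I_3$ |

Recall that a fibre of type $IV^*$ has a central component of multiplicity $3$ and three arms, each made of two components of multiplicities $2$ and $1$.

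By the Shioda–Tate formula, both Mordell–Weil groups are finite. The generic fibres $E$, $E'$ are not isogenous, since at $k=0$ the first has multiplicative reduction and the second has good reduction. The $2$-forms $dk\wedge\eta$ and $dk\wedge\eta'$ have no zeros, and their only pole is a simple one along the fibre $k=\infty$.

### 2.2. Translations

Let $t$ and $t'$ be the automorphisms of $Y$ and $Y'$ given by translation by the section $(0,0)$. They have order $3$, preserve the above $2$-forms, and act freely on the smooth fibres.

**2.2.1. Lemma.**

1. *On a fibre of type $I_1$ over $s$, the translation fixes only the node. Near the node there are coordinates with $k-s=uv$ in which it acts by $(u,v)\mapsto(\omega u,\omega^2v)$.*
2. *The automorphism $t$ rotates the fibre $I_9$ by three steps.*
3. *The automorphism $t'$ permutes the arms of the fibre $IV^*$ cyclically. It fixes exactly two points of this fibre, both on the central component. Near each of them there are coordinates with $k-1=x^3$ in which it acts by $(x,y)\mapsto(\zeta x,\zeta^2y)$, where $\zeta\in\{\omega,\omega^2\}$.*

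*Proof.* We use two standard facts (see [Sh]). The group of torsion sections injects into the smooth part of each fibre, and a nonzero torsion section meets a non-identity component of some fibre.

By the first fact, the translation acts on the smooth part $\mathbb C^*$ of a fibre $I_1$ as multiplication by a primitive cube root of unity. Now (1) follows from the equivariant Morse lemma. The second fact gives (2).

The identity component $\mathbb C$ of $IV^*$ has no torsion, so $t'$ permutes the arms. It therefore acts nontrivially on the central component, with two fixed points. Its differential at these points has determinant $1$, which gives (3). $\square$

### 2.3. Vanishing cycles

For $s\in\{\omega,0,\omega^2\}$, let $\sigma_s$ be the straight segment from $1$ to $s$. The three segments start in a small sector $B=\{0<|1-k|\ll1,\ |\arg(1-k)|<\pi/4\}$, which serves as the base point. Let $V$ and $V'$ be the groups $H_1$ of the fibres of $Y$ and $Y'$ over $B$.

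Let $\ell_s$ be the loop that follows $\sigma_s$, encircles $s$ counterclockwise, and returns, and let $T_s$ be its monodromy. Let $R$ be the monodromy along a small **clockwise** circle about $1$. This circle is homotopic in $U$ to $\ell_\omega$ followed by $\ell_0$ and then by $\ell_{\omega^2}$. Hence
$$R=T_{\omega^2}T_0T_\omega .$$
We choose the sign of the intersection form $\langle\,,\rangle$ so that the counterclockwise monodromy about a fibre $I_n$ with primitive vanishing cycle $v$ is $x\mapsto x+n\langle x,v\rangle v$.

Denote by $\alpha,\beta,\gamma,\delta\in V$ the cycles vanishing at $1,0,\omega^2,\omega$, respectively, and by $\gamma',\delta'\in V'$ those vanishing at $\omega^2,\omega$. All of them are transported along the segments $\sigma_s$.

**2.3.1. Lemma.** *The vanishing cycles can be oriented so that*
$$\langle\gamma,\alpha\rangle=1,\qquad\beta=\alpha+3\gamma,\qquad\delta=2\alpha+3\gamma,\qquad\langle\gamma',\delta'\rangle=1 .$$
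*Then $R\alpha=\alpha$, $R\gamma=\gamma-\alpha$, $R\gamma'=\delta'-2\gamma'$, and $R\delta'=\delta'-3\gamma'$.*

*Proof.* In the coordinate $z=(1+2\omega k)/(1-\omega k)$, the surface $Y$ is given by $y^2+3zxy+y=x^3$. The points $k=0,1,\omega,\infty$ become $z=1,\omega,\omega^2,-2$. Thus $\{|z|<1\}$ is a round disc in the $k$-plane, and it contains the interiors of $\sigma_0$ and $\sigma_\omega$.

The automorphism $(x,y,z)\mapsto(\omega^2x,y,\omega z)$ rotates this disc and acts on the homology of the central fibre with order $3$. It permutes $\pm\alpha,\pm\beta,\pm\delta$ cyclically. Hence the pairwise intersection indices of these cycles are $\pm n$ for one and the same $n>0$.

Orient the cycles so that $\langle\beta,\alpha\rangle=\langle\delta,\alpha\rangle=n$. Then $\delta=\beta+e\alpha$ with $e=\pm1$. Computing in the rational basis $\alpha,\beta$, we get
$$2=\operatorname{tr}T_{\omega^2}^{-1}=\operatorname{tr}(T_0T_\omega R^{-1})=2-3n^2+en^3 .$$
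So $e=1$ and $n=3$. Applying both sides of $T_{\omega^2}^{-1}=T_0T_\omega R^{-1}$ to $\alpha$ gives $\beta-\alpha=3\langle\gamma,\alpha\rangle\gamma$. Pairing this with $\alpha$ gives $\langle\gamma,\alpha\rangle=\pm1$, and we orient $\gamma$ accordingly.

On $V'$ one has $T_0=\mathrm{id}$, and the monodromy of a fibre $IV^*$ has trace $-1$. Hence $2-3\langle\gamma',\delta'\rangle^2=-1$. The formulas for $R$ follow. $\square$

### 2.4. Periods of the fibres

We need three classical formulas.

First, on the curve $y^2+3xy+\lambda y=x^3$ with $\lambda\notin(-\infty,0]\cup[1,\infty)$, the periods of $\eta$ over the cycles vanishing at $\lambda=0$ and $\lambda=1$ are, up to sign,
$$cF(\lambda)\quad\text{and}\quad i\sqrt3\,cF(1-\lambda),\qquad c=2\pi i/3. \tag{2.4.1}$$
Indeed, each period solves the hypergeometric equation and is holomorphic at the respective point, where its value is given by the residue at the node. For general $a,b$, one puts $\lambda=b/a^3$ and divides by $a$.

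Second, one has Ramanujan's cubic transformation (see [BBG]):
$$F\Bigl(1-\Bigl(\frac{1-x}{1+2x}\Bigr)^3\Bigr)=(1+2x)F(x^3), \tag{2.4.2}$$
valid for $x$ near $0$ and for $x\in[0,1)$.

Third, $F(\lambda)$ is the Legendre function $P_{-1/3}(1-2\lambda)$. For $0<h<1$, its expansion at infinity [AS, 8.1.5] reads
$$F\Bigl(\frac12-\frac i{2h}\Bigr)=\varepsilon f_1(h)-\varepsilon^2f_2(h),\qquad f_j(h)=A_j\,(h/2)^{j/3}g_j(h), \tag{2.4.3}$$
where
$$A_1=\frac{\Gamma(1/6)}{\sqrt\pi\,\Gamma(2/3)},\qquad g_1={}_2F_1(\tfrac16,\tfrac23;\tfrac56;-h^2),$$
$$A_2=\frac{6\,\Gamma(5/6)}{\sqrt\pi\,\Gamma(1/3)},\qquad g_2={}_2F_1(\tfrac13,\tfrac56;\tfrac76;-h^2).$$
By Euler's integral representation, $g_1$ and $g_2$ are positive and decreasing in $h$.

Let $\varpi(u)$ and $\varpi'(u')$ be the integrals of $\eta$ and $\eta'$ over $u\in V$ and $u'\in V'$. They are multivalued functions of $k$. For $0\le k<1$, put
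$$h=\frac{1-k}{\sqrt3\,(1+k)},\qquad \Phi(k)=\frac{\varepsilon f_1(h)-\varepsilon^2f_2(h)}{1-k}.$$

**2.4.4. Lemma.** *There are nonzero constants $c_1,c_2$ such that on $\sigma_0$ one has*
$$\varpi(\beta)=c_1F(k^3),\qquad\varpi'(\gamma')=c_2\,\Phi(k),\qquad\varpi'(\delta')=-i\sqrt3\,c_2\,\overline{\Phi(k)} .$$

*Proof.* Near $k=0$, the first formula follows from (2.4.1) and from (2.4.2) with $x=\omega k$. It extends along $\sigma_0$ by analytic continuation.

For $\lambda'=b'/a'^3$ one has $1-2\lambda'=i\sqrt3\,(1+k)/(1-k)$. Thus $\lambda'$ maps the disc $|k|<1$ to the lower half-plane. This disc contains $B$ and the interiors of all three segments, so (2.4.1) applies to $\gamma'$ and $\delta'$. On $\sigma_0$ one has $\lambda'=\frac12-\frac i{2h}$ and $1-\lambda'=\overline{\lambda'}$. This gives the other two formulas, except for the sign in the last one.

The ratio $\varpi'(\delta')/\varpi'(\gamma')$ is a holomorphic function of $(1-k)^{1/3}$ near $k=1$. By (2.4.3), its value at $k=1$ is $\xi_0=\pm i\sqrt3\,\varepsilon^{-2}$. This value is invariant under $R$, i.e., $\xi_0=(\xi_0-3)/(\xi_0-2)$. Hence $\operatorname{Re}\xi_0=3/2$, and the sign is minus. $\square$

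## 3. The threefold

### 3.1. Resolving the fibre product

Let $Z=Y\times_{\mathbb P^1}Y'$, and let $G\cong\mathbb Z_3$ be the group generated by $(t,t')$. The variety $Z$ is a hypersurface in $Y\times Y'$. By adjunction, its dualizing sheaf is trivialized by the $G$-invariant form
$$\Omega=dk\wedge\eta\wedge\eta' .$$
The singular points of $Z$ are the pairs of critical points of the two fibrations. We resolve them in three $G$-equivariant crepant steps.

**(a) Over $\omega^2$.** The fibre has $27$ components and contains $27$ nodes of $Z$. By 2.2.1(2), each $G$-orbit of components consists of three disjoint surfaces. Blow up the nine orbits one after another. Each blow-up is a small resolution of the remaining nodes lying on its centre and is an isomorphism elsewhere. The resulting fibre has $27$ components and $\chi=27+27=54$.

**(b) Over $1$.** Near its singular locus, $Z$ has local equations $uv=x^py^q$, where $x^py^q=0$ is the fibre $IV^*$. If $p\ge2$, then $Z$ has multiplicity two along the curve $u=v=x=0$, so the blow-up of this curve is crepant. Two of its charts are smooth, and the third is $u_1v_1=x^{p-2}y^q$.

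First apply this to the central component. The exceptional divisor is a bundle of line pairs. It has two components, one for each branch of the node of $Y$. Then apply it to the three disjoint components of multiplicity $2$. This adds three conic bundles, each with two singular fibres.

The remaining exponents are $0$ or $1$, and the components with exponent $1$ are disjoint. Hence the result is smooth. The fibre now has $7+2+3=12$ components, forming $3+2+1=6$ orbits of $G$, and $\chi=8+4+3\cdot4=24$.

After steps (a) and (b) we have a projective variety $Z_1$ with a single node.

**(c) Over $\omega$.** By 2.2.1(1), the node is $uv=u'v'$, and the generator of $G$ multiplies $u,u'$ by $\omega$ and $v,v'$ by $\omega^2$. Take the analytic small resolution given by the graph of $(u:u')=(v':v)$. Its exceptional curve $L\cong\mathbb P^1$ is fixed pointwise. A neighbourhood of $L$ is a neighbourhood of the zero section in $N_1\oplus N_2$, where $\deg N_j=-1$ and the generator acts on $N_j$ by $\omega^j$. The fibre is irreducible and has $\chi=2$.

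Denote the resulting compact complex manifold by $\tilde Z$. The fibre over $0$ is irreducible and has $\chi=0$. Thus $\chi(\tilde Z)=80$.

### 3.2. The quotient

**3.2.1. Lemma.** *The fixed point set of $G$ on $\tilde Z$ is the disjoint union of $L$, two smooth rational curves over $k=1$, and two points over $k=1$.*

*Proof.* By 2.2.1, the fixed points outside $L$ lie in the two line pairs over the points described in 2.2.1(3). Near such a point $Z$ is given by $uv=x^3$. After interchanging $u$ and $v$ if necessary, the generator acts on $(u,v,x)$ with eigenvalues $(\zeta,\zeta^2,\zeta)$. The line pair is the conic $uv=0$ in the plane with homogeneous coordinates $(u:v:x)$. Its fixed part is the line $v=0$ and the point $(0:1:0)$. $\square$

Since $G$ preserves $\Omega$, the quotient $\tilde Z/G$ has three curves of transversal $A_2$-singularities and two points of type $\frac13(1,1,1)$. Blowing up its reduced singular locus gives a crepant resolution, with two ruled surfaces over each curve and a plane over each point. We denote this resolution by $X$.

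**3.2.2. Theorem.** *The manifold $X$ is a rigid Calabi–Yau threefold, and $h^{1,1}(X)=24$.*

### 3.3. Proof of Theorem 3.2.2

The form $\Omega$ trivializes the canonical bundle of $X$.

*Projectivity.* Let $X_1$ be obtained from $Z_1/G$ by blowing up the singular locus over $k=1$. It is projective. The map $X\to X_1$ contracts to a point the two ruled surfaces $D_1,D_2$ lying over $L$, and it is an isomorphism elsewhere.

The surfaces $D_1,D_2$ meet along a common section $S$. Its normal bundles in the two surfaces are $N_1^2N_2^{-1}$ and $N_2^2N_1^{-1}$, both of degree $-1$. Hence each $D_j$ is the Hirzebruch surface $\mathbb F_1$, and its cone of curves is spanned by $S$ and a ruling $r_j$. One has
$$(D_1+D_2)\cdot S=-2,\qquad(D_1+D_2)\cdot r_j=-2+1=-1 .$$
So $-(D_1+D_2)$ is relatively ample over $X_1$, and $X$ is projective.

*The fundamental group.* The group $\pi_1(\tilde Z)$ is generated by loops in a smooth fibre and loops in the zero section. These are contracted in the copies of $Y$ and $Y'$ embedded by means of the zero sections, which miss the singular locus of $Z$. Thus $\tilde Z$ is simply connected.

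The quotient of a simply connected manifold by a finite group generated by elements having fixed points is simply connected [Ar]. Resolving quotient singularities does not change the fundamental group [Ko, 7.8]. Hence $\pi_1(X)=1$. In particular, $h^{2,0}(X)=h^{1,0}(X)=0$ and $h^{1,1}(X)=\operatorname{rk}\operatorname{Pic}X$.

*The Hodge numbers.* The fixed point set in 3.2.1 has $\chi=8$, and each of its points is replaced in $X$ by a set with $\chi=3$. Therefore
$$\chi(X)=(80-8)/3+3\cdot8=48 .$$
The generic fibre of $X\to\mathbb P^1$ is isogenous to $E\times E'$. Its Picard group has rank $2$, because $\operatorname{Hom}(E,E')=0$ and both Mordell–Weil groups are finite. The reducible fibres lie over $\omega^2$, $\omega$, and $1$. They have $9$, $1+2=3$, and $6+4+2=12$ components, respectively. So the vertical divisors span a group of rank $1+8+2+11=22$. It follows that $h^{1,1}(X)=24$ and $h^{2,1}(X)=24-\chi(X)/2=0$. $\square$

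## 4. The period lattice

### 4.1. The formula

With $f_j$ and $h$ as in 2.4, introduce the positive numbers
$$I_j=\int_0^1F(k^3)\,f_j(h)\,\frac{dk}{1-k}\quad(j=1,2),\qquad w=I_2/I_1 .$$

**4.1.1. Theorem.** *The lattice $P(X)$ is similar to $\mathbb Z+\mathbb Z\tau$, where*
$$\tau=\sqrt3\;\frac{w+i}{1+iw}.$$

This theorem is proved in 4.4.

### 4.2. A basis of cycles

Over $U$, the threefold $X$ is a smooth family of abelian surfaces. The two $3$-torsion sections define nonzero monodromy invariant elements of $\frac13V/V$ and $\frac13V'/V'$. Invariance under $R$ shows that the first is $\pm\alpha/3$, and invariance under $T_\omega$ shows that the second is $\pm\delta'/3$. Reversing both $\gamma'$ and $\delta'$ if necessary, we can write the group $H_1$ of a fibre of $X$ over $B$ as
$$\Lambda=(V\oplus V')+\mathbb Z\mu,\qquad\mu=(\alpha+\delta')/3 .$$
It has the basis $\mu,\alpha,\gamma,\gamma'$. By 2.3.1,
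$$R\mu=\mu-\gamma',\qquad R(\gamma-\gamma')=\gamma+2\gamma'-3\mu,\qquad T_{\omega^2}\mu=\mu-3\gamma-\gamma'. \tag{4.2.1}$$

The group $H_2$ of the fibre is $\bigwedge^2\Lambda$, and the intersection index is the exterior product with values in $\bigwedge^4\Lambda\cong\mathbb Z$. For $v\in\bigwedge^2\Lambda$, let $\Pi(v)$ be the integral of $\eta\wedge\eta'$ over $v$. Thus $\Pi(u\wedge u')=\varpi(u)\varpi'(u')$ for $u\in V$ and $u'\in V'$.

The multivalued form $\Pi(v)\,dk$ is holomorphic on $U$, including the point $k=\infty$. The function $\Pi(v)$ grows at most as a power of the logarithm at $0,\omega,\omega^2$, and at most as $|k-1|^{-2/3}\,\bigl|\log|k-1|\bigr|$ at $1$. Hence its integrals over small circles about these points tend to zero with the radius, and the following integrals converge:
$$p_1=\int_{\sigma_0}\Pi(\beta\wedge\gamma')\,dk,\qquad p_2=\int_{\sigma_{\omega^2}}\Pi(\gamma\wedge\gamma')\,dk,\qquad p_3=\int_{\sigma_0}\Pi(\beta\wedge\delta')\,dk .$$

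**4.2.2. Proposition.** *One has $P(X)=\mathbb Zp_1+\mathbb Zp_2$.*

*Proof.* Let $s\in\{0,\omega^2\}$, and suppose that $v,n,n'\in\bigwedge^2\Lambda$ satisfy
$$v=(1-T_s)n=(R-1)n'.$$
Consider the graph formed by a small circle about $1$, a small circle about $s$, and the part of $\sigma_s$ between them. Transport $n'$ clockwise along the first circle, $v$ along the segment, and $n$ counterclockwise along the second circle.

The boundary of the resulting $3$-chain lies in the fibres over the two vertices of the graph and is null-homologous in each of them. Adding chains in these two fibres, on which $\Omega$ vanishes, we get a $3$-cycle in $X$. By Cauchy's theorem, its period does not depend on the radii of the circles. Letting the radii tend to zero, we see that the period is $\int_{\sigma_s}\Pi(v)\,dk$.

Put $n_0=\mu\wedge(\gamma-\gamma')$. From 2.3.1 and (4.2.1) we obtain
$$\gamma\wedge\gamma'=(1-T_{\omega^2})(\gamma\wedge\mu)=(R-1)n_0,$$
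$$\beta\wedge\gamma'=(1-T_0)(\gamma'\wedge\gamma)=(R-1)(\mu\wedge\alpha+3n_0).$$
The second line gives a cycle $C_1$ with period $p_1$, and the first gives a cycle $C_2$ with period $p_2$.

Choose the circle about $1$ smaller for $C_1$ than for $C_2$. Then the two graphs have one common point, where the circle of $C_2$ crosses $\sigma_0$. Over this point the cycles carry the classes $\beta\wedge\gamma'$ and $n_0$. Since
$$\beta\wedge\gamma'\wedge n_0=\alpha\wedge\gamma'\wedge\mu\wedge\gamma$$
generates $\bigwedge^4\Lambda$, one has $C_1\cdot C_2=\pm1$. By 3.2.2, the group $H_3(X)/\mathrm{Tors}$ has rank $2$. Hence $C_1,C_2$ form a basis of it. $\square$

### 4.3. A linear relation

**4.3.1. Lemma.** *One has $6p_2=3p_1-p_3$.*

*Proof.* Let $n=\delta\wedge\gamma'-(\alpha+2\gamma)\wedge\delta'$. By 2.3.1,
$$T_\omega n=n,\qquad T_0n=\gamma\wedge\delta'-(\alpha+6\gamma)\wedge\gamma',$$
and therefore
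$$(1-T_0)n=\beta\wedge(3\gamma'-\delta'),\qquad(1-T_{\omega^2})T_0n=-6\,\gamma\wedge\gamma' .$$
Integrate the analytic continuation of $\Pi(n)\,dk$ along $\ell_\omega$, $\ell_0$, $\ell_{\omega^2}$ in this order, and let the base point tend to $1$. A loop $\ell_s$ entered with a class $v$ contributes $\int_{\sigma_s}\Pi((1-T_s)v)\,dk$. So the total tends to $3p_1-p_3-6p_2$. It also equals the integral over a small circle about $1$, which tends to zero. $\square$

### 4.4. Proof of Theorem 4.1.1

Put $\xi=p_3/p_1$. The function $F(k^3)$ is real on $\sigma_0$, so 2.4.4 gives
$$\xi=-i\sqrt3\;\frac{\varepsilon^{-1}I_1-\varepsilon^{-2}I_2}{\varepsilon I_1-\varepsilon^2I_2}=\sqrt3\;\frac{\varepsilon-w}{1-\varepsilon w}.$$
By 4.2.2 and 4.3.1, one has $P(X)=p_2(\mathbb Z+\mathbb Z\tau)$ with
$$\tau=3-\frac{p_1}{p_2}=3-\frac6{3-\xi}=\frac{3(1-\xi)}{3-\xi}.$$
Using $\sqrt3=\varepsilon+\varepsilon^{-1}$, we find
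$$(1-\varepsilon w)(1-\xi)=\varepsilon^{-1}(w-\varepsilon^3),\qquad(1-\varepsilon w)(3-\xi)=\sqrt3\,\varepsilon^{-1}(1-\varepsilon^3w).$$
Since $\varepsilon^3=-i$, the formula follows. $\square$

## 5. The proof

### 5.1. The estimate

**5.1.1. Proposition.** *One has $0<w<0.145$.*

*Proof.* Substitute $m=(1-k)/(1+2k)$. Then $h=\sqrt3\,m/(2+m)$, which is increasing in $m$, and (2.4.2) gives
$$3I_j=\int_0^1F(1-m^3)\,f_j(h)\,\frac{dm}m=\int_0^1m^{-1/3}f_j(h)\,d\nu,$$
where $d\nu=F(1-m^3)\,m^{-2/3}\,dm$ is a finite positive measure. The function
$$\varphi(m)=m^{-1/3}f_1(h)=\mathrm{const}\cdot(1+m/2)^{-1/3}g_1(h)$$
is positive and decreasing.

The series for $g_1$ and $g_2$ are alternating, with terms decreasing in absolute value. As $h^2\le1/3$, we get
$$g_2\le1-\tfrac5{21}h^2+\tfrac5{21}h^4\le1-\tfrac{10}{63}h^2\le1-\tfrac2{15}h^2\le g_1 .$$
Put $\rho=\Gamma(2/3)/\Gamma(1/3)$. By the duplication formula, $A_2/A_1=6\cdot2^{-1/3}\rho^3$. Hence
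$$\frac{f_2}{f_1}\le3^{7/6}\rho^3\,m^{1/3}(1+m/2)^{-1/3}\le\psi(m),\qquad\psi(m)=3^{7/6}\rho^3\,m^{1/3}(1-m/8).$$
The second inequality holds on $[0,1]$ because $(1+m/2)^{-1/3}$ is convex and $2/3<(7/8)^3$.

The function $\psi$ is increasing on $[0,1]$, while $\varphi$ is decreasing. So Chebyshev's integral inequality gives
$$w\le\frac{\int\varphi\psi\,d\nu}{\int\varphi\,d\nu}\le\frac{\int\psi\,d\nu}{\int d\nu}.$$

The last two integrals can be evaluated in closed form. For $r>0$, termwise integration, Gauss's summation formula, and the triplication formula yield
$$M(r):=\int_0^1x^{r-1}F(1-x)\,dx=\frac{\Gamma(r)^2}{\Gamma(r+\frac13)\Gamma(r+\frac23)}=\frac{3^{3r-1/2}\,\Gamma(r)^3}{2\pi\,\Gamma(3r)} .$$
Since $\int m^q\,d\nu=\frac13M\bigl(\frac{3q+1}9\bigr)$, we arrive at
$$w\le3^{7/6}\rho^3\,\frac{M(\frac29)-\frac18M(\frac59)}{M(\frac19)}=3\sqrt3\,\rho^2\;\frac{\Gamma(\frac29)^3-\frac9{16}\Gamma(\frac59)^3}{\Gamma(\frac19)^3}.$$
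The values of the Gamma function involved, rounded to four decimal places, are as follows.

| $r$ | $1/9$ | $2/9$ | $1/3$ | $5/9$ | $2/3$ |
|---|---|---|---|---|---|
| $\Gamma(r)$ | $8.5227$ | $4.1066$ | $2.6789$ | $1.6007$ | $1.3541$ |

In particular, $\rho<0.506$, and
$$w<3\sqrt3\cdot0.506^2\cdot\frac{4.11^3-\frac9{16}\cdot1.6^3}{8.52^3}<0.145 .\qquad\square$$

### 5.2. Proof of Theorem 1.5.1 and Corollary 1.5.2

By 3.2.2, $X$ is a rigid Calabi–Yau threefold with $h^{1,1}=24$. Since $w$ is real, the number $\tau$ in 4.1.1 satisfies
$$|\tau|=\sqrt3,\qquad\operatorname{Re}\tau=\frac{2\sqrt3\,w}{1+w^2},\qquad\operatorname{Im}\tau=\sqrt3\,\frac{1-w^2}{1+w^2}.$$
By 5.1.1, one has $\operatorname{Im}\tau>0$ and $0<\operatorname{Re}\tau<0.493$. Thus $\tau$ and $-\bar\tau$ are distinct interior points of the standard fundamental domain of $SL(2,\mathbb Z)$. Hence $j(\tau)\ne j(-\bar\tau)=\overline{j(\tau)}$. This proves the theorem.

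It follows that $j(\bar X)\ne j(X)$, and by 1.4 the threefolds $X$ and $\bar X$ are not birational. A variety defined over $\mathbb R$ is isomorphic to its conjugate, so it cannot be birational to $X$.

Finally, any Kähler manifold deformation equivalent to $X$ is simply connected and has $c_1=0$ and $b_3=2$. Therefore its canonical bundle is trivial, and $h^1$ of its tangent sheaf equals $h^{2,1}=0$. Hence the isomorphism class is locally constant in any family of such manifolds, and all of them are isomorphic to $X$. This proves the corollary. $\square$
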